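\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\Sp}{\mathcal{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
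\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\sloppy
\renewcommand{\arraystretch}{1.4}

\title{Tensor products of Weyl modules via Hall varieties and the Donkin--Mathieu property for current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex simple Lie algebras $\g$ for which tensor products of global Weyl modules of the current algebra $\g[z]$ admit Weyl filtrations. All products of two such modules do so if and only if $\g=\fsl_n$ with $n\le5$. All products of $k\ge3$ of them do so if and only if $\g=\fsl_n$ with $n\le3$. The filtrations are built from varieties of invariant subspaces of a nilpotent operator. Their multiplicities are the structure constants of the $t=0$ Macdonald polynomials, which the $X=K$ identity turns into Hall polynomials. The counterexamples all occur in degree one; the smallest one with two factors in type $A$ has the Jordan types of Birkhoff's one-parameter family of subgroups.
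\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra and $\g[z]$ its current algebra. The local Weyl modules $\bD(\la)$ of Chari and Pressley \cite{CP} have as graded characters the Macdonald polynomials $P_\la(x;q,0)$ \cite{CI}. The coefficients of these polynomials on Weyl characters are the one-dimensional sums of column Kirillov--Reshetikhin crystals \cite{LNSSS}. In type $A$ these sums are Kostka--Foulkes polynomials \cite{NY}. Gerber, Ion, Lecouvey and Lenart \cite{GILL} recently extended this $X=K$ identity to most classical affine types.

Together with their global versions $\Delta(\la)$, the modules $\bD(\la)$ are the standard objects of the category of graded $\g[z]$-modules \cite{CI}. They thus behave like the Weyl modules of a reductive group in positive characteristic. A basic theorem of that theory, due to Donkin and Mathieu \cite{Do,Ma}, says that a tensor product of Weyl modules is filtered by Weyl modules. Its analogue for $\g[z]$ would do for the structure constants of the $P_\la(x;q,0)$ what Weyl modules do for one-dimensional sums: it would make them graded multiplicities.

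\medskip

The purpose of this paper is to decide exactly when this analogue is true. A \emph{Weyl filtration} is a finite filtration whose quotients are obtained from global Weyl modules by base change. Each such quotient is in turn filtered by local Weyl modules. The filtration is \emph{free} if its quotients are direct sums of shifted global Weyl modules (Definition~\ref{def:filt}).

\begin{maintheorem}\label{thm:A}
Let $k\ge2$. The module $\Delta(\mu^1)\otimes\cdots\otimes\Delta(\mu^k)$ has a Weyl filtration for all dominant weights $\mu^1,\dots,\mu^k$ if and only if
\[
\g\in\{\fsl_2,\fsl_3\},\qquad\text{or}\qquad k=2\ \text{ and }\ \g\in\{\fsl_4,\fsl_5\}.
\]
For $\fsl_2$ and $\fsl_3$ the filtration can be chosen free.
\end{maintheorem}

Restricting one of the weights gives filtrations in every rank.

\begin{maintheorem}\label{thm:B}
Let $\g=\fsl_n$.
\begin{enumerate}
\item If $\nu\in\N\om_1+\N\om_{n-1}$ and $M$ has a free Weyl filtration, then so has $M\otimes\Delta(\nu)$.
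\item If $\nu$ is fundamental, or if $\nu\in\N\om_1+\N\om_2$, then $\Delta(\mu)\otimes\Delta(\nu)$ has a Weyl filtration for every $\mu$.
\end{enumerate}
\end{maintheorem}

The negative half of Theorem~\ref{thm:A} reduces to the five modules of Table~\ref{table}. For each, we compare two numbers attached to a weight $\la$. The first is the multiplicity of $\bD(\la)$ in degree one that the character predicts. The second is the number of generators of weight $\la$ and degree one over $\n^-[z]$. A Weyl filtration would force them to agree. Outside type $A$ the prediction is negative. In type $A$ it is positive, but too small.

\begin{table}[H]
\centering
\begin{tabular}{lllll}
\hline
Type & Module & $\la$ & Predicted & Generators\\
\hline
$B_2$ & $\Delta(\om_1)^{\otimes2}$ & $\om_1$ & $-1$ & $\ge0$\\
$G_2$ & $\Delta(\om_2)^{\otimes2}$ & $\om_1+\om_2$ & $\le-1$ & $\ge0$\\
$D_4$ & $\Delta(\om_2)^{\otimes2}$ & $\om_2$ & $-1$ & $\ge0$\\
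$A_3$ & $\Delta(\om_2)^{\otimes3}$ & $\om_2$ & $5$ & $\ge6$\\
$A_5$ & $\Delta(\om_2+\om_4)^{\otimes2}$ & $\om_2+\om_4$ & $7$ & $\ge8$\\
\hline\\
\end{tabular}
\caption{Tensor products without a Weyl filtration (Bourbaki numbering).}
\label{table}
\end{table}

These results relate to earlier work as follows.
\begin{enumerate}
\item Kato \cite{Ka1,Ka2} realized the Schur--Weyl duals of type $A$ Weyl modules by sheaves on the nilpotent cone, and obtained Pieri-type filtrations for them. Section~\ref{sec:hall} adopts his point of view. We claim no originality for Lemma~\ref{lem:standard}, and Proposition~\ref{prop:pieri} is close to his Pieri rules. We include proofs because we need the statements in a precise form.
\item Certain tensor products of \emph{local} Weyl modules are filtered by modules of other kinds in \cite{SRK}. Such products need not have Weyl filtrations even for $\fsl_2$, which is why we consider global ones.
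\item The bound $n\le5$ is where invariant subspaces of an operator $X$ with $X^n=0$ stop having finite representation type \cite{Bi,RW,RS}. The same bound governs Leclerc's imaginary vectors \cite{Le} and the finiteness of preprojective algebras \cite{GLS}. Finite type is not the whole explanation, however. Chains of invariant subspaces with $X^3=0$ have infinite type once they are long enough \cite{Si}, yet Theorem~\ref{thm:A} holds for $\fsl_3$ with any number of factors.
\item Three techniques are borrowed: parity vanishing as in \cite{JMW}, the kernel argument from the theory of good filtrations \cite{Do}, and the differentiation of classical invariants to get invariants of arc spaces, as in \cite{LSS}.
\end{enumerate}
Our classification covers the untwisted current algebras only. It does not treat the twisted ones that also appear in \cite{GILL}, and it does not address the $X=K$ identities left open there.

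\medskip

The paper is organized in the following way. Section~\ref{sec:background} collects the facts on Weyl modules that we use and proves a numerical criterion for Weyl filtrations. Section~\ref{sec:XK} computes the predicted multiplicities in type $A$ from the $X=K$ identity. In Section~\ref{sec:hall} we construct filtrations from Hall varieties, and in Section~\ref{sec:positive} we deduce the positive statements. The counterexamples are in Sections~\ref{sec:nonA} and~\ref{sec:A}, where the proof of Theorem~\ref{thm:A} is completed. Section~\ref{sec:example} works out an example and Section~\ref{sec:future} lists open problems.

\bigskip\noindent 2020 Mathematics Subject Classification. 17B10, 17B65, 05E10, 16G20.

\section{Background on Weyl modules}\label{sec:background}

\subsection{Global and local Weyl modules}

Write $\g=\n^-\oplus\h\oplus\n^+$ and $\bb=\h\oplus\n^+$, with Chevalley generators $e_i,h_i,f_i$ for $i\in I$. We denote by $P_+$ the set of dominant weights, by $\le$ the dominance order, by $V(\la)$ the simple $\g$-module of highest weight $\la$, and by $\la^*$ the highest weight of its dual.

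All graded spaces $N=\bigoplus N^{(d)}$ have finite-dimensional components, which vanish for $d\ll0$. We put $\Hilb N=\sum_d q^d\dim N^{(d)}$. A \emph{module} is a graded $\g[z]$-module with finitely many weights, where $\deg z=1$. Its weight spaces are written $M_\gamma$ and its graded character $\ch M$.

The global Weyl module $\Delta(\la)$ is generated by a vector $v$ of degree $0$ and weight $\la$, with relations $\n^+[z]v=0$ and $f_i^{\la(h_i)+1}v=0$. We use the following facts.
\begin{itemize}
\item[(W1)] The algebra $U(\h[z])$ acts on $\Delta(\la)_\la$ through the quotient
\[
B_\la=\bigotimes_{i\in I}\C[z_1,\dots,z_{\la(h_i)}]^{\mathfrak S_{\la(h_i)}},
\]
where $h_iz^r$ maps to the $r$-th power sum of the $i$-th factor, and $\Delta(\la)_\la=B_\la v$. This makes $\Delta(\la)$ a $(\g[z],B_\la)$-bimodule, which is free of finite rank over $B_\la$ \cite{CP,CL,FL,Na}. The local Weyl module is $\bD(\la)=\Delta(\la)\otimes_{B_\la}\C$. For $\fsl_n$ it has dimension $\prod_i\binom ni^{\la(h_i)}$ \cite{CL}.
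\item[(W2)] For a graded $B_\la$-module $N$, put $W_\la(N)=\Delta(\la)\otimes_{B_\la}N$. If $M$ is a module and $\n^+[z]M_\la=0$, then $M_\la$ is a $B_\la$-module, and the identity of $M_\la$ extends to a morphism $W_\la(M_\la)\to M$ \cite{CFK}.
\item[(W3)] $\Delta(\la)$ is the largest quotient of $U(\g[z])\otimes_{U(\g)}V(\la)$ whose weights are all $\le\la$ \cite{CFK}.
\end{itemize}

The character of $\bD(\la)$ equals $\ch V(\la)$ plus terms of lower highest weight. Every module therefore has a unique finite expansion
\[
\ch M=\sum_{\la\in P_+}c_\la(M)\,\ch\bD(\la),\qquad c_\la(M)\in\mathbb Z(\!(q)\!).
\]
We write $c^1_\la(M)$ for the coefficient of $q$ in $c_\la(M)$.

\begin{lemma}\label{lem:degone}
The $\g$-module $\Delta(\kappa)^{(1)}$ is the sum of the components of $\g\otimes V(\kappa)$ of highest weight $\le\kappa$. If $M$ vanishes in negative degrees, then
\begin{equation}\label{eq:degone}
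c_\la^1(M)=[M^{(1)}:V(\la)]-\sum_{\kappa>\la}[M^{(0)}:V(\kappa)]\,[\g\otimes V(\kappa):V(\la)].
\end{equation}
\end{lemma}

\begin{proof}
The induced module in (W3) is $V(\kappa)$ in degree $0$ and $\g\otimes V(\kappa)$ in degree $1$. This gives the first claim. Passing to $\bD(\kappa)$ removes exactly the $V(\kappa)$-isotypic part of $\Delta(\kappa)^{(1)}$. Now compare degrees $0$ and $1$ in the expansion of $\ch M$.
\end{proof}

\subsection{Weyl filtrations and a numerical criterion}

\begin{definition}\label{def:filt}
A \emph{Weyl filtration} of $M$ is a finite chain of submodules from $0$ to $M$ whose successive quotients have the form $W_\la(N)$. It is \emph{free} if each $N$ is a free $B_\la$-module.
\end{definition}

By (W1) the functor $W_\la$ is exact, and $\ch W_\la(N)=\Hilb N\cdot\ch\bD(\la)$. Filtering $N$ by degree shows that $W_\la(N)$ is filtered by shifts of $\bD(\la)$. For $\la\in P_+$ we consider the right exact functor
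\[
N_\la(M)=M_\la/(\n^-[z]M)_\la .
\]
Note that $N_\la(W_\kappa(N))$ is $N$ if $\kappa=\la$, and $0$ otherwise.

\begin{lemma}\label{lem:criterion}
A module $M$ has a Weyl filtration if and only if $\Hilb N_\la(M)=c_\la(M)$ for all $\la\in P_+$. In that case it has one whose quotients are the modules $W_\la(N_\la(M))$, and whose first term is $W_\la(M_\la)$ for any chosen maximal weight $\la$.
\end{lemma}

\begin{proof}
List the dominant weights of $M$ as $\la^1,\dots,\la^r$, so that $\la^i>\la^j$ implies $i<j$. Let $M_k$ be the submodule generated by $M_{\la^1},\dots,M_{\la^k}$, so $M_r=M$. Fix $k$ and put $\la=\la^k$.

Every weight of $M/M_{k-1}$ is conjugate under the Weyl group to some $\la^j$ with $j\ge k$. So none is $>\la$, and $(\n^-[z]M)_\la\subset M_{k-1}$. Conversely, for $j<k$ the weight $\la$ does not occur in $U(\bb[z])M_{\la^j}$. By the PBW theorem, $(M_{k-1})_\la\subset\n^-[z]M$. Hence $(M/M_{k-1})_\la=N_\la(M)$, and this space is killed by $\n^+[z]$. By (W2) we get a surjection $W_\la(N_\la(M))\to M_k/M_{k-1}$. Therefore, coefficientwise,
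\begin{equation}\label{eq:upper}
\ch M\le\sum_\la\Hilb N_\la(M)\,\ch\bD(\la),
\end{equation}
with equality if and only if all these surjections are bijective. This proves sufficiency.

If $M$ has a Weyl filtration, right exactness gives $\Hilb N_\la(M)\le c_\la(M)$ for all $\la$. Together with \eqref{eq:upper}, this forces equality.
\end{proof}

\begin{remark}
The bound $\Hilb N_\la(M)\le c_\la(M)$ also holds if $M$ has an infinite descending filtration with zero intersection whose quotients are shifted local Weyl modules. Our counterexamples violate this bound, so they exclude such filtrations as well.
\end{remark}

\begin{lemma}\label{lem:kernel}
Let $0\to K\to T\to C\to0$ be an exact sequence of modules, and suppose that $C$ has a Weyl filtration. Then each $N_\la(K)\to N_\la(T)$ is injective. If $T$ and $C$ have free Weyl filtrations, so has $K$.
\end{lemma}

\begin{proof}
For the first claim we may assume that $C=W_\kappa(N)$. If $\kappa\not>\la$, then $K$ and $T$ have the same weight spaces for all weights $>\la$. So $(\n^-[z]K)_\la=(\n^-[z]T)_\la$ and the claim follows.

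If $\kappa>\la$, let $K'$ be the submodule generated by the $K_\gamma$ with $\gamma>\la$. We have $K'_\la=(\n^-[z]K)_\la$, so dividing $K$ and $T$ by $K'$ does not change $N_\la$. We may thus assume that $K$ has no weight $>\la$. Then $T$ has no weight $>\kappa$ and $T_\kappa\cong N$. By (W2) the sequence splits, which proves the claim.

Now let $T$ and $C$ have free Weyl filtrations. By the first claim, $\Hilb N_\la(K)=c_\la(T)-c_\la(C)=c_\la(K)$. Also $N_\la(T)$ and $N_\la(C)$ are iterated extensions of free $B_\la$-modules, hence free. So $N_\la(K)$ is a graded direct summand of a free module, hence free. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Reduction to Levi subalgebras}

Let $J\subset I$ be connected. We denote by $\g_J$ the corresponding simple subalgebra, and by $\Delta^J$ and $W^J$ its global Weyl modules and Weyl functors.

\begin{lemma}\label{lem:levi}
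Let $\mu^1,\dots,\mu^k\in\sum_{j\in J}\N\om_j$. If $\bigotimes_i\Delta(\mu^i)$ has a Weyl filtration, so has the $\g_J[z]$-module $\bigotimes_i\Delta^J(\mu^i)$.
\end{lemma}

\begin{proof}
Let $Q^J_+=\sum_{j\in J}\N\alpha_j$. For a module $M$ with weights $\le\Lambda$, put $M^J=\bigoplus_{\beta\in Q_+^J}M_{\Lambda-\beta}$. This is a $\g_J[z]$-module. The construction is exact, and it commutes with tensor products when the bounds $\Lambda$ are added.

Let $\la\le\Lambda$. If $\Lambda-\la\notin Q^J_+$, then $W_\la(N)^J=0$. Otherwise we claim that $W_\la(N)^J=W^J_\la(N)$. Indeed, $W_\la(N)$ is the quotient of $U(\g[z])\otimes_{U(\bb[z])}N$ by $\sum_iU(\n^-[z])R_i$, where $R_i=U(\bb[z])f_i^{\la(h_i)+1}N$. The weights of $R_i$ have the form $\la-r\alpha_i$, and $r\ge1$ because $W_\la(N)_\la=N$. So only the indices $i\in J$ contribute to the truncation. For those, the annihilator of $\{\alpha_j\}_{j\in J}$ in $\h$ commutes with $f_i$, and $R_i$ is the corresponding space of relations for $\g_J$. This proves the claim.

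In particular $\Delta(\mu^i)^J=\Delta^J(\mu^i)$, since $B_{\mu^i}$ is the same algebra for $\g$ and for $\g_J$. Truncating a Weyl filtration with $\Lambda=\sum\mu^i$ proves the lemma.
\end{proof}

\section{Structure constants and the $X=K$ identity in type $A$}\label{sec:XK}

In this section and the next two, $\g=\fsl_n$. A partition $\la$ with at most $n$ parts defines the dominant weight $\sum_{i<n}(\la_i-\la_{i+1})\om_i$, which we also denote by $\la$. We write $\la'$ for the conjugate partition and put
\[
b_\la(q)=\prod_{i\ge1}(q;q)_{\la_i-\la_{i+1}},\qquad \eta(\la)=\sum_i\binom{\la_i}{2}.
\]
Let $f^{\gamma}_{\alpha\beta}(q)$ be the structure constants of the Hall--Littlewood functions $P_\alpha(x;q)$. Up to normalization these are the Hall polynomials \cite[III.3]{Mac}.

\begin{proposition}\label{prop:XK}
Let $\mu,\nu$ have fewer than $n$ parts, and let $\la$ be a partition of $|\mu|+|\nu|$ with at most $n$ parts. Then
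\[
c_\la\bigl(\Delta(\mu)\otimes\Delta(\nu)\bigr)=f^{\la'}_{\mu'\nu'}(q)/b_\la(q).
\]
\end{proposition}

\begin{proof}
The type $A$ identity $X=K$ reads $\ch\bD(\mu)=\sum_\kappa K_{\kappa'\mu'}(q)s_\kappa(x_1,\dots,x_n)$; see \cite{NY,CL} or \cite[Section~3]{GILL}. Consider the ring morphism that sends the power sum $p_r$ to $(-1)^{r-1}p_r(x_1,\dots,x_n)/(1-q^r)$. It maps $P_{\la'}(x;q)$ to $b_\la(q)^{-1}\sum_\kappa K_{\kappa'\la'}(q)s_\kappa(x_1,\dots,x_n)$ \cite[III.5, Example~7]{Mac}. This image is $0$ if $\la$ has more than $n$ parts, and $\ch\bD(\la)/b_\la(q)$ otherwise. By (W1), the images of $P_{\mu'}$ and $P_{\nu'}$ are $\ch\Delta(\mu)$ and $\ch\Delta(\nu)$. Apply the morphism to the product $P_{\mu'}P_{\nu'}$.
\end{proof}

\section{Hall varieties and Weyl filtrations in type $A$}\label{sec:hall}

For a partition $\la$, let $E_\la=\bigoplus_j\C[X]/(X^{\la'_j})$. This module has $m_h=\la_h-\la_{h+1}$ Jordan blocks of size $h$. Thus $\la$ has at most $n$ parts if and only if $X^nE_\la=0$. The group $G_\la=\Aut(E_\la)$ is connected, with reductive quotient $\prod_hGL_{m_h}$. So $H_\la=H^\bullet(BG_\la)$ is a polynomial ring. After halving degrees, its Hilbert series is $1/b_\la(q)$. The \emph{Hall variety}
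\[
Y^\la_{\mu\nu}=\{\text{submodules }U\subset E_\la\mid U\cong E_\nu,\ E_\la/U\cong E_\mu\}
\]
carries an action of $G_\la$. Its equivariant Borel--Moore homology $H^{G_\la}_\bullet(Y^\la_{\mu\nu})$ is an $H_\la$-module. This section is devoted to the following statement.

\begin{theorem}\label{thm:hall}
Let $\mu,\nu$ have fewer than $n$ parts. Suppose that $H^{G_\la}_\bullet(Y^\la_{\mu\nu})$ vanishes in odd degrees for every partition $\la$ of $|\mu|+|\nu|$ with at most $n$ parts. Then $\Delta(\mu)\otimes\Delta(\nu)$ has a Weyl filtration with quotients $W_\la(N^\la)$, where
\[
(N^\la)^{(r)}=H^{G_\la}_{2(e-r)}(Y^\la_{\mu\nu}),\qquad e=\eta(\la)-\eta(\mu)-\eta(\nu).
\]
Here $B_\la$ acts through an embedding $B_\la\subset H_\la$, over which $H_\la$ is free.
\end{theorem}

\subsection{The Springer sheaf}

Let $D_d$ be the bounded $GL_d$-equivariant constructible derived category of the nilpotent cone of $\gl_d$, with complex coefficients. Write $\Hom^\bullet(F,F')=\bigoplus_i\Hom(F,F'[i])$. For $|\la|=d$, let $j_\la$ be the inclusion of the orbit $O_\la$ of $E_\la$. Then $O_\la\subset\overline{O_\kappa}$ if and only if $\la\ge\kappa$.

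For a composition $\alpha=(\alpha_1,\dots,\alpha_n)$ of $d$, consider the pairs $(X,F_\bullet)$ with $\dim F_i/F_{i-1}=\alpha_i$ and $XF_i\subset F_{i-1}$. Let $\pi_\alpha$ be the projection to $X$. It is a resolution of $\overline{O_{\alpha^+}}$, where $\alpha^+$ is the partition obtained by sorting $\alpha$. Let $\Sp_d\in D_d$ be the direct image of the constant sheaf under the analogous map for complete flags. The following facts are standard \cite{BM,CG,Lu,Ri}.
\begin{itemize}
\item[(S1)] The complex $\Sp_d$ is semisimple and contains a shift of every simple equivariant perverse sheaf. Its stalks and costalks lie in even degrees.
\item[(S2)] We have $A_d:=\Hom^\bullet(\Sp_d,\Sp_d)=\C[x_1,\dots,x_d]\rtimes\mathfrak S_d$, with $\deg x_i=2$. We normalize the action of $\mathfrak S_d$, twisting by the sign if necessary, so that the summand of invariants of the Young subgroup $\mathfrak S_\alpha$ is $\Sp_\alpha\cong\pi_{\alpha*}\C[-2\eta(\alpha)]$.
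\item[(S3)] Let $\Ind\colon D_{d_1}\times D_{d_2}\to D_{d_1+d_2}$ be Lusztig's induction, without shift. It pulls back to the stack of pairs $U\subset E$ along $(E/U,U)$ and pushes forward along $E$. Then $\Ind(\Sp_{d_1},\Sp_{d_2})=\Sp_{d_1+d_2}$, and the induced map $A_{d_1}\otimes A_{d_2}\to A_{d_1+d_2}$ is the standard inclusion.
\end{itemize}

Let $V=\C^n$. The space $V[z]^{\otimes d}=V^{\otimes d}\otimes_{\C\mathfrak S_d}A_d$ is a projective right $A_d$-module, on which $x_i$ acts as $z$ on the $i$-th factor. This action commutes with $\gl_n[z]$. For $F\in D_d$ we set
\[
\Psi(F)=V[z]^{\otimes d}\otimes_{A_d}\Hom^\bullet(F,\Sp_d).
\]
This is a graded $\gl_n[z]$-module in which $z$ has degree $2$. Its $\alpha$-weight space is $\Hom^\bullet(F,\Sp_\alpha)$. The functor $\Psi$ sends distinguished triangles to long exact sequences.

\begin{lemma}\label{lem:monoidal}
We have $\Psi(\Ind(F_1,F_2))\cong\Psi(F_1)\otimes\Psi(F_2)$.
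\end{lemma}

\begin{proof}
Put $d=d_1+d_2$. By (S3), the rule $a\otimes u_1\otimes u_2\mapsto a\circ\Ind(u_1,u_2)$ defines a natural map
\[
A_d\otimes_{A_{d_1}\otimes A_{d_2}}\bigl(\Hom^\bullet(F_1,\Sp_{d_1})\otimes\Hom^\bullet(F_2,\Sp_{d_2})\bigr)\longrightarrow\Hom^\bullet(\Ind(F_1,F_2),\Sp_d).
\]
It is bijective when $F_i=\Sp_{d_i}$, hence also for shifts of summands of these complexes. By (S1) such summands generate $D_{d_i}$. Both sides are cohomological in each variable, since $A_d$ is free over $A_{d_1}\otimes A_{d_2}$. By the five lemma the map is always bijective. Now tensor with $V[z]^{\otimes d}$.
\end{proof}

\subsection{Complexes supported on one orbit}

\begin{lemma}\label{lem:standard}
Let $K$ be an equivariant complex on $O_\la$. If $\la$ has more than $n$ parts, then $\Psi(j_{\la!}K)=0$. Otherwise $H_\la\cong B_\la\otimes\C[x_1,\dots,x_{\la_n}]^{\mathfrak S_{\la_n}}$, and as $\fsl_n[z]$-modules
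\[
\Psi(j_{\la!}K)\cong\Delta(\la)\otimes_{B_\la}\Hom^\bullet(K,\C),
\]
where the generator of $\Delta(\la)$ is placed in degree $2\eta(\la)$.
\end{lemma}

\begin{proof}
Write $j=j_\la$. The $\alpha$-weight space of $\Psi(j_!K)$ is $\Hom^\bullet(K,j^!\Sp_\alpha)$. It vanishes unless $\alpha^+\le\la$. This proves the first claim, and shows that all weights are $\le\la$ in the remaining case.

The group $G_\la$ is connected and $H_\la$ lies in even degrees. By (S1), the complexes $j^!\Sp_\alpha$ and $j^*\Sp_\alpha$ are therefore direct sums of even shifts of the constant sheaf. Hence $L=\Psi(j_!\C)$ lies in even degrees and is free over $H_\la$, and
\[
\Psi(j_!K)=L\otimes_{H_\la}\Hom^\bullet(K,\C).
\]
It remains to identify $L$ when $\la$ has at most $n$ parts.

\emph{The module $L$ is cyclic.} The orbit $O_\la$ is open in the support of $\Sp_\la$, which gives a triangle
\[
j_!\C[-2\eta(\la)]\to\Sp_\la\to F'\to.
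\]
The complex $F'$ is an iterated extension of even shifts of complexes $j_{\kappa!}\C$, so $\Psi(F')$ is even. The connecting map thus vanishes, and $\Psi(\Sp_\la)$ surjects onto a shift of $L$.

Now $\Psi(\Sp_\la)=\bigotimes_iS^{\la_i}(V[z])$. The image of $U(\gl_n[z])$ in $\End(V[z]^{\otimes d})$ is the algebra of symmetric tensors in $(\End(V)[z])^{\otimes d}$. So $\Psi(\Sp_\la)$ is generated by $\bigotimes_iv_i^{\la_i}$, where $(v_i)$ is the standard basis of $V$. This vector is the identity of $\Sp_\la$. Hence $L$ is generated by the unit of $L_\la=H_\la$, which lies in degree $2\eta(\la)$ and is killed by $\n^+[z]$.

\emph{The top weight space.} The currents of the diagonal matrices act $H_\la$-linearly on $L_\la$, and they generate it from the unit. So their enveloping algebra surjects onto $H_\la$. By (W2), the traceless ones act through $B_\la$. The currents of the last diagonal matrix unit act as power sums of $\la_n$ of the variables $x_i$. So $H_\la$ is a quotient of $B_\la\otimes\C[x_1,\dots,x_{\la_n}]^{\mathfrak S_{\la_n}}$. Both algebras have Hilbert series $1/b_\la(q)$, so they are equal.

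\emph{Ranks.} By (W2) we get an $H_\la$-linear surjection $\Delta(\la)\otimes_{B_\la}H_\la\to L$. The source is free of rank $\prod_h\binom nh^{m_h}$, by (W1). The rank of $L$ is $\sum_\alpha\dim H^\bullet(\pi_\alpha^{-1}(X))$ for $X\in O_\la$, because $\pi_{\alpha*}\C$ is self-dual up to shift. By evenness this is a sum of Euler characteristics. We compute it by counting the flags fixed by the torus that rescales the Jordan blocks. Such a flag is a choice, for each block of size $h$, of the $h$ steps among $n$ at which the flag grows inside that block. So the rank of $L$ is also $\prod_h\binom nh^{m_h}$, and the surjection is bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hall}}

Let $F=\Ind(j_{\mu!}\C,j_{\nu!}\C)$. Since $\mu_n=\nu_n=0$, Lemmas~\ref{lem:monoidal} and~\ref{lem:standard} give $\Psi(F)\cong\Delta(\mu)\otimes\Delta(\nu)$. The product of the two generators lies in degree $2\eta(\mu)+2\eta(\nu)$.

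By proper base change, $j_\la^*F$ is the direct image with compact supports of the constant sheaf under $[Y^\la_{\mu\nu}/G_\la]\to BG_\la$. By Verdier duality,
\[
\Hom^i(j_\la^*F,\C)=H^{G_\la}_{-i}(Y^\la_{\mu\nu}).
\]
The complex $F$ is an iterated extension of the complexes $j_{\la!}j_\la^*F$. By Lemma~\ref{lem:standard} and the hypothesis, every $\Psi(j_{\la!}j_\la^*F)$ lies in even degrees. All the long exact sequences therefore break into short ones, and $\Psi(F)$ is filtered by these modules. A class in $H^{G_\la}_{2(e-r)}$ contributes a highest weight vector of degree $2\eta(\la)-2(e-r)=2\eta(\mu)+2\eta(\nu)+2r$. Halving degrees gives the theorem. \qed

\section{Weyl filtrations for $\fsl_n$}\label{sec:positive}

\subsection{Finitely many orbits}

We regard an inclusion $U\subset E$ of finite-dimensional nilpotent $\C[X]$-modules as an object of a Krull--Schmidt category. The $G_\la$-orbits on $Y^\la_{\mu\nu}$ are the isomorphism classes of inclusions with the given Jordan types.

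\begin{proposition}\label{prop:finite}
Let $\mu,\nu$ have fewer than $n$ parts. Suppose that $n\le5$, or that $\nu$ is fundamental, or that $\nu\in\N\om_1+\N\om_2$. Then $\Delta(\mu)\otimes\Delta(\nu)$ has a Weyl filtration, and
\begin{equation}\label{eq:fermionic}
\Hilb N^\la=\sum_{O}\frac{q^{\,e-\dim O}}{\prod_P(q;q)_{m_P(O)}} .
\end{equation}
Here $O$ runs over the $G_\la$-orbits on $Y^\la_{\mu\nu}$, and $m_P(O)$ is the multiplicity of the indecomposable inclusion $P$ in a point of $O$.
\end{proposition}

\begin{proof}
In each case there are finitely many orbits whenever $X^nE_\la=0$.
\begin{itemize}
\item There are only $50$ indecomposable inclusions with $X^5E=0$ \cite{RS}; see also \cite{RW}.
\item If $\nu$ is fundamental, then $U$ is cyclic. The orbit of an element of $E_\la$ is determined by its sequence of heights \cite{Kap}.
\item If $\nu\in\N\om_1+\N\om_2$, then $X^2U=0$. For each $n$ there are finitely many indecomposable inclusions with $X^2U=0$ and $X^nE=0$ \cite{BHW,Sch}.
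\end{itemize}
The stabilizer of a point of $O$ is the unit group of its endomorphism algebra. It is connected, with reductive quotient $\prod_PGL_{m_P(O)}$. So $H_{2\dim O-i}^{G_\la}(O)$ is the $i$-th cohomology group of the classifying space of this product, and it vanishes for odd $i$. By the long exact sequences, $H^{G_\la}_\bullet(Y^\la_{\mu\nu})$ is even and its Poincar\'e series is the sum of those of the orbits. Apply Theorem~\ref{thm:hall}.
\end{proof}

This proves Theorem~\ref{thm:B}(2), and the positive statement of Theorem~\ref{thm:A} for $k=2$.

\subsection{Free filtrations}

\begin{proposition}\label{prop:pieri}
The module $\Delta(\mu)\otimes\Delta(a\om_1)$ has a free Weyl filtration. Its highest weights are the partitions $\la$ with at most $n$ parts such that $\la/\mu$ is a horizontal strip of size $a$.
\end{proposition}

\begin{proof}
For $\nu=(a)$, the submodule $U$ is an $a$-dimensional subspace of $\ker X$. Put $K_h=\ker X\cap\operatorname{im}X^{h-1}$, so that $\dim K_h/K_{h+1}=m_h$. The type of $E_\la/U$ determines the dimensions of the spaces $U\cap K_h$, and conversely. Such a $U$ exists if and only if $\la/\mu$ is a horizontal strip \cite[II.4]{Mac}. In that case $Y^\la_{\mu\nu}$ is an iterated affine bundle over a product of Grassmannians of the spaces $K_h/K_{h+1}$. Its equivariant homology is therefore even and free over $H_\la$, hence free over $B_\la$. Apply Theorem~\ref{thm:hall}.
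\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Call a module $T$ \emph{adapted} if $M\otimes T$ has a free Weyl filtration whenever $M$ has one. Adapted modules are closed under tensor products, extensions, and tensoring with graded vector spaces. By Proposition~\ref{prop:pieri}, $\Delta(a\om_1)$ is adapted. Twisting by the diagram automorphism shows that $\Delta(b\om_{n-1})$ is adapted. This settles $n=2$.

For $n\ge3$ and $\nu=a\om_1+b\om_{n-1}$, we use induction on $a+b$. The module $T=\Delta(b\om_{n-1})\otimes\Delta(a\om_1)$ is adapted. By Proposition~\ref{prop:pieri}, it has a free Weyl filtration with highest weights
\[
(a-j)\om_1+(b-j)\om_{n-1},\qquad 0\le j\le\min(a,b).
\]
By Lemma~\ref{lem:kernel}, all the modules $N_\la(T)$ are free. Moreover $T_\nu=B_{b\om_{n-1}}\otimes B_{a\om_1}=B_\nu$. Lemma~\ref{lem:criterion} now gives an exact sequence
\[
0\to\Delta(\nu)\to T\to C\to0,
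\]
where $C$ has a free Weyl filtration involving only the weights with $j\ge1$. By induction, $C$ is adapted. Tensor this sequence with $M$ and apply Lemma~\ref{lem:kernel}.
\end{proof}

For $n\le3$, every dominant weight lies in $\N\om_1+\N\om_{n-1}$. So for $\fsl_2$ and $\fsl_3$, every tensor product of global Weyl modules has a free Weyl filtration.

\section{Obstructions in types $B_2$, $G_2$ and $D_4$}\label{sec:nonA}

\begin{proposition}\label{prop:nonA}
For each of the first three modules $M$ of Table~\ref{table}, we have $c^1_\la(M)<0$. In particular $M$ has no Weyl filtration.
\end{proposition}

\begin{proof}
For $M=\Delta(\om)^{\otimes2}$ we have $M^{(0)}=V(\om)^{\otimes2}$, and $M^{(1)}$ is the sum of two copies of $\Delta(\om)^{(1)}\otimes V(\om)$. We apply Lemma~\ref{lem:degone}.

\emph{Type $B_2$.} Let $V=V(\om_1)$, of dimension $5$, and $\la=\om_1$. We have
\[
V\otimes V=V(2\om_1)\oplus\g\oplus\C,\qquad \g\otimes V=V(\om_1+2\om_2)\oplus\g\oplus V .
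\]
So $\Delta(\om_1)^{(1)}=V$, and $V$ does not occur in $M^{(1)}$. In \eqref{eq:degone}, only the component $\g$ of $M^{(0)}$ contributes to the sum. Hence $c^1_\la(M)=-1$.

\emph{Type $G_2$.} Here $V(\om_2)=\g$ and $\la=\om_1+\om_2$. We have
\[
\g\otimes\g=V(2\om_2)\oplus V(3\om_1)\oplus V(2\om_1)\oplus\g\oplus\C .
\]
So $\Delta(\om_2)^{(1)}=\g\oplus\C$, and $V(\la)$ does not occur in $M^{(1)}$. On the other hand, $V(\kappa-\alpha_i)$ occurs in $\g\otimes V(\kappa)$ whenever $\kappa(h_i)\ge2$. Since $\la=3\om_1-\alpha_1$, the term $\kappa=3\om_1$ gives $c^1_\la(M)\le-1$.

\emph{Type $D_4$.} Here $V(\om_2)=\g$ and $\la=\om_2$. We have
\[
\g\otimes\g=V(2\om_2)\oplus V(\om_1+\om_3+\om_4)\oplus V(2\om_1)\oplus V(2\om_3)\oplus V(2\om_4)\oplus\g\oplus\C .
\]
Again $\Delta(\om_2)^{(1)}=\g\oplus\C$, so $[M^{(1)}:\g]=4$. Each of the first five components has highest weight $\kappa>\om_2$, and $[\g\otimes V(\kappa):\g]=[\g\otimes\g:V(\kappa)]=1$. Hence $c^1_\la(M)=4-5=-1$.
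\end{proof}

\section{Obstructions in types $A_3$ and $A_5$}\label{sec:A}

In type $A$ the predicted multiplicities in our examples are positive. To apply Lemma~\ref{lem:criterion} we need a lower bound for $N_\la(M)$.

\subsection{Invariant forms of degree one}

\begin{lemma}\label{lem:forms}
The space of $\g[z]$-invariant linear forms on $M\otimes\Delta(\la^*)$ that are supported in degree $d$ has dimension at most $\dim N_\la(M)^{(d)}$.
\end{lemma}

\begin{proof}
Let $v^-\in\Delta(\la^*)^{(0)}$ be a nonzero vector of weight $-\la$. It is killed by $\n^-[z]$ and generates $\Delta(\la^*)$. If $\varphi$ is invariant, then $m\mapsto\varphi(m\otimes v^-)$ is supported on $M_\la^{(d)}$ and vanishes on $\n^-[z]M$. This form determines $\varphi$.
\end{proof}

Let $V_1,\dots,V_s$ be finite-dimensional $\g$-modules, and let $\mathcal V=V_1[z]\otimes\cdots\otimes V_s[z]$. We write $z_i$ for multiplication by $z$ on the $i$-th factor. A \emph{pattern} is a partition of $\{1,\dots,s\}$ into blocks $\beta$, together with a $\g$-invariant form on each $\bigotimes_{i\in\beta}V_i$. The product of these forms is a form $\varphi$ on $\mathcal V^{(0)}$.

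Extend the form of each block $\C[z]$-multilinearly, with values in a polynomial ring $\C[w_\beta]$. The product of the extensions is a $\g[z]$-invariant map from $\mathcal V$ to the trivial module $\bigotimes_\beta\C[w_\beta]$. The coefficient of the monomial $w_\beta$ is an invariant form $\varphi_\beta$ of degree one. For $u\in\mathcal V^{(0)}$ it satisfies
\[
\varphi_\beta(z_iu)=\begin{cases}\varphi(u)&\text{if }i\in\beta,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:patterns}
Suppose that the forms $\varphi^1,\dots,\varphi^r$ of $r$ patterns are linearly independent on a subspace $U\subset\mathcal V^{(0)}$. Then the forms $\varphi^j_\beta$, for all $j$ and all blocks $\beta$ of the $j$-th pattern, are linearly independent on $\sum_iz_iU$.
\end{lemma}

\begin{proof}
Evaluate a relation $\sum a_{j,\beta}\varphi^j_\beta=0$ on $z_iU$. We get $\sum_ja_{j,\beta(j,i)}\varphi^j=0$ on $U$, where $\beta(j,i)$ is the block of the $j$-th pattern that contains $i$. So every $a_{j,\beta(j,i)}$ vanishes, and $i$ is arbitrary.
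\end{proof}

\subsection{Three factors in type $A_3$}

\begin{proposition}\label{prop:A3}
For $\fsl_4$, the module $M=\Delta(\om_2)^{\otimes3}$ has no Weyl filtration.
\end{proposition}

\begin{proof}
Let $\la=\om_2$ and $V=\Lambda^2\C^4$. We have
\begin{align*}
\g\otimes V&=V(\om_1+\om_2+\om_3)\oplus V(2\om_1)\oplus V(2\om_3)\oplus V,\\
V^{\otimes3}&=V(3\om_2)\oplus V(\om_1+\om_2+\om_3)^{\oplus2}\oplus V(2\om_1)\oplus V(2\om_3)\oplus V^{\oplus3}.
\end{align*}
Hence $\Delta(\om_2)^{(1)}=V$ and $[M^{(1)}:V]=9$. Formula \eqref{eq:degone} gives $c^1_\la(M)=9-(2+1+1)=5$.

The module $\Delta(\om_2)$ surjects onto $V[z]$, so $M\otimes\Delta(\la^*)$ surjects onto $V[z]^{\otimes4}$. The invariant quadratic form on $V$ gives three patterns, one for each way of pairing four factors. Their forms are linearly independent, and each has two blocks. By Lemmas~\ref{lem:patterns} and~\ref{lem:forms}, $\dim N_\la(M)^{(1)}\ge6$. Now apply Lemma~\ref{lem:criterion}.
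\end{proof}

\subsection{Two factors in type $A_5$}

\begin{proposition}\label{prop:A5}
For $\fsl_6$, the module $M=\Delta(\om_2+\om_4)^{\otimes2}$ has no Weyl filtration.
\end{proposition}

\begin{proof}
We take $\la=\om_2+\om_4=\la^*$.

\emph{The predicted multiplicity.} In Proposition~\ref{prop:XK}, take $\mu=\nu=(2,2,1,1)$ and the partition $(3,3,2,2,1,1)$. This gives
\[
c_\la(M)=f^{(6,4,2)}_{(4,2),(4,2)}(q)/(1-q)^3.
\]
We compute the numerator modulo $q^2$ in three variables. Write $\chi_{ab}$ for the $\fsl_3$-character of highest weight $a\om_1+b\om_2$. Then
\[
P_{(4,2)}\equiv\chi_{22}-q(\chi_{03}+\chi_{30}+\chi_{11}).
\]
Modulo $q^2$, the coefficient of $P_{(6,4,2)}$ is $1$ in $\chi_{22}$, it is $q$ in each of $\chi_{41},\chi_{14},\chi_{33}$, and it is $0$ in every other $\chi_{ab}$. This follows from the alternating sum formula for Kostka--Foulkes polynomials, because the three weights listed are obtained from $2\om_1+2\om_2$ by adding a positive root. Finally,
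\begin{align*}
\chi_{22}^2={}&\chi_{00}+2\chi_{11}+\chi_{30}+\chi_{03}+3\chi_{22}+2\chi_{41}+2\chi_{14}\\
&+\chi_{60}+\chi_{06}+2\chi_{33}+\chi_{52}+\chi_{25}+\chi_{44}.
\end{align*}
In particular $\chi_{22}$ occurs $1+1+2$ times in $\chi_{22}(\chi_{03}+\chi_{30}+\chi_{11})$. So the numerator is $3+6q-8q=3-2q$ modulo $q^2$. Hence $c_\la(M)\equiv3+7q$.

\emph{Eight invariant forms.} Let $E=\C^6$. Mapping the generator to the product of the highest weight vectors defines a morphism
\[
\Delta(\la)\to(\Lambda^2E)[z]\otimes(\Lambda^2E^*)[z].
\]
On that product, $h_2z$ and $h_4z$ act as multiplication by $z$ on the first and on the second factor respectively. So the image contains the products of $V(\la)$ with both variables. Consequently $M\otimes\Delta(\la^*)$ maps to a tensor product $\mathcal V$ with six factors, and the image contains $\sum_{i=1}^6z_iU$, where $U=V(\la)^{\otimes3}$.

For $a_i\in\Lambda^2E$ and $b_i\in\Lambda^2E^*$, consider the three patterns
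\begin{align*}
\varphi^1&=(a_1\wedge a_2\wedge a_3)\,(b_1\wedge b_2\wedge b_3),\\
\varphi^2&=\langle a_1,b_2\rangle\langle a_2,b_3\rangle\langle a_3,b_1\rangle,\\
\varphi^3&=\langle a_1,b_3\rangle\langle a_2,b_1\rangle\langle a_3,b_2\rangle .
\end{align*}
They have $2$, $3$ and $3$ blocks. We check that they are linearly independent on $U$.

Write $E=\C^3\otimes\C^2$. Let $p_1,p_2,p_3$ be the standard basis of $\C^3$, and let $\ell_i$ be linear forms on $\C^3$ with $\ell_i(p_i)=0$. Let $a_i$ and $b_i$ be the standard volume elements of the planes $p_i\otimes\C^2$ and $\ell_i\otimes(\C^2)^*$. The second plane annihilates the first. So $a_i\otimes b_i$ is a multiple of a conjugate of the highest weight vector, and it lies in $V(\la)$. Put
\[
s=\ell_2(p_1)\ell_3(p_2)\ell_1(p_3),\qquad t=\ell_3(p_1)\ell_1(p_2)\ell_2(p_3).
\]
The matrix $(\ell_j(p_i))$ has zero diagonal, so its determinant is $s+t$. Up to nonzero constants, the three forms take the values $(s+t)^2$, $s^2$ and $t^2$. As $s$ and $t$ are arbitrary, the forms are linearly independent.

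Lemmas~\ref{lem:patterns} and~\ref{lem:forms} give $\dim N_\la(M)^{(1)}\ge8>7$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}
The Hall variety of this example parametrizes submodules of type $(4,2)$ and cotype $(4,2)$ in a module of type $(6,4,2)$. These are the types of Birkhoff's one-parameter family \cite{Bi,RS}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A}}

The positive statements were proved in Section~\ref{sec:positive}. Suppose that $\g$ is not of type $A_1$, $A_2$, $A_3$ or $A_4$. Then its Dynkin diagram contains a subdiagram of type $B_2$, $G_2$, $D_4$ or $A_5$. By Lemma~\ref{lem:levi} and Propositions~\ref{prop:nonA} and~\ref{prop:A5}, some product of two global Weyl modules has no Weyl filtration. If $\g$ has type $A_3$ or $A_4$, then Lemma~\ref{lem:levi} and Proposition~\ref{prop:A3} give such a product with three factors. Adding factors $\Delta(0)=\C$ gives counterexamples for every larger $k$. \qed

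\section{A worked example}\label{sec:example}

Take $\g=\fsl_4$ and $\mu=\nu=(1,1)$, so that $E_\mu=E_\nu=\C[X]/(X^2)$. Three Hall varieties are nonempty, and each is a single orbit.
\[
\begin{array}{lllll}
\hline
\la & \text{Jordan type} & Y^\la_{\mu\nu} & e & \Hilb N^\la\\
\hline
(2,2) & (2,2) & \text{affine line bundle over }\mathbb P^1 & 2 & 1/(1-q)^2\\
(2,1,1) & (3,1) & \C^\times & 1 & 1/(1-q)\\
(1,1,1,1) & (4) & \text{point} & 0 & 1/(1-q)\\
\hline
\end{array}
\]
In the first row the inclusion splits into two non-isomorphic indecomposables. In the other two rows it is indecomposable. In the second row, if $u$ and $u'$ generate the blocks of sizes $3$ and $1$, then $U$ is generated by $Xu+cu'$ with $c\ne0$. Formula \eqref{eq:fermionic} gives
\[
\ch\Delta(\om_2)^{\otimes2}=\frac{\ch\bD(2\om_2)}{(1-q)^2}+\frac{\ch\bD(\om_1+\om_3)}{1-q}+\frac1{1-q}.
\]

To check this, denote representations by their dimensions. The one-dimensional sums give
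\[
\ch\bD(2\om_2)=\mathbf{20}+q\,\mathbf{15}+q^2,\qquad \ch\bD(\om_1+\om_3)=\mathbf{15}+q .
\]
The right-hand side is then $(\mathbf{20}+\mathbf{15}+1)/(1-q)^2$, which is the character of $(\Lambda^2\C^4)[z]^{\otimes2}$.

The algebra $B_{\om_1+\om_3}$ is a polynomial ring in two variables, while $N^{(2,1,1)}$ has Hilbert series $1/(1-q)$. So this module has a Weyl filtration but no free one. By Proposition~\ref{prop:A3}, tensoring once more with $\Delta(\om_2)$ leaves a module with no Weyl filtration at all.

\section{Future works}\label{sec:future}

\begin{enumerate}
\item Most of the $X=K$ identities of \cite{GILL} concern twisted affine types. The classification for twisted current algebras remains open. Positive results would need a substitute for the nilpotent cone.
\item The Donkin--Mathieu theorem also covers restriction to Levi subgroups. Lemma~\ref{lem:levi} treats only the top layer of such a restriction. One can ask for which $a$ and $b$ the restriction of every global Weyl module from $\gl_{a+b}[z]$ to $(\gl_a\oplus\gl_b)[z]$ has a Weyl filtration.
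\item For $n\ge6$, one would like to know all the weights $\nu$ such that $\Delta(\mu)\otimes\Delta(\nu)$ has a Weyl filtration for every $\mu$. Theorem~\ref{thm:B} gives several infinite families, and Proposition~\ref{prop:A5} excludes $\om_2+\om_4$.
\end{enumerate}

\end{document}
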